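# Making rare events typical with local dynamics in many-body open quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an extended open quantum system, a sustained fluctuation of the emission record is typically exponentially unlikely in both its duration and the system size. The quantum Doob transform turns such fluctuations into the typical behaviour of another Markovian system. It is built from a many-body eigenmatrix, however, and gives no control over the range of the new interactions. Here we prove that it can be carried out quasi-locally, in any dimension, for weak biases of every short-range Lindbladian whose exponential relaxation is stable under local perturbations. The new Hamiltonian and jump operators have stretched-exponential tails, and neither the tails nor the admissible bias depend on system size or observation time. A time-dependent version reproduces the biased distribution of complete records exactly, starting from a product state. We also reach arbitrarily strong biases for weakly coupled emitters and for a weakly driven dissipative Ising model with arbitrary interaction strength. A counterexample shows that strong biases cannot be realized locally in general.

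***Introduction.*** The light emitted by an array of driven atoms carries detailed information about its collective dynamics. Much of this information sits in rare records, such as those with an anomalous emission rate throughout the sample. For $N$ emitters observed for a time $t$, collecting these records by postselection generally takes a number of runs exponential in $Nt$. One would prefer to build a second array that produces them in almost every run.

The quantum Doob transform is a formal solution to this problem. It was introduced by Garrahan and Lesanovsky [1] and developed for general counting observables and finite times by Carollo, Garrahan, Lesanovsky and Pérez-Espigares [2], following classical constructions [3–5]. It has since been extended to biases that depend on the conditional state [6,7] and to discrete time [8], and it has been run on quantum hardware [9].

These constructions conjugate the dynamics by a global object, such as the square root of a dominant eigenmatrix. The result may couple all $N$ emitters at once. In the many-body circuit solved exactly by Li, Bertini, Garrahan and Jack [10], the transformation does map local operators to nonlocal ones. Long-ranged effective interactions are also common in classical biased ensembles [11]. To our knowledge, no general locality theorem is available for the quantum Doob transform of an interacting system.

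Here we prove such a theorem. Its hypothesis concerns only physical, trace-preserving evolutions: local observables must relax exponentially, and must continue to do so under small local changes of the generator. Its conclusion is that weakly biased ensembles are generated by a quasi-local Lindbladian, uniformly in $N$ and $t$. Interactions of range polylogarithmic in $Nt$ then suffice to sample the entire biased record. The main theorem of Ref. [2] thereby holds, for this class of systems, with a generator whose locality is controlled. We illustrate the result on the lattice version of the qubit model of Ref. [2].

The proof replaces the square root by an infinite product of non-unitary quasi-local transformations, found by Newton's method. Iterations of this kind were used for gapped Hamiltonians by Bravyi, Hastings and Michalakis [12]. The closest technical precedent is the work of De Roeck and Schütz [13] on non-self-adjoint perturbations of non-interacting spins. Our reference dynamics may be strongly interacting and time dependent, and every step preserves complete positivity and the labels of the jumps. Stability results for rapidly mixing Lindbladians [14,15] concern trace-preserving perturbations, so they do not cover a bias.

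***Open lattice dynamics and biased quantum trajectories.*** Consider a set $\Lambda$ of $N$ finite-dimensional sites with a distance $d$. We assume that a ball of radius $r$ contains at most $b(1+r)^D$ sites, with $b,D\ge1$. Observables evolve under

$$
\mathcal L^*[O]=i[H,O]+\sum_\mu\Big(L_\mu^\dagger OL_\mu-\tfrac12\{L_\mu^\dagger L_\mu,O\}\Big). \tag{1}
$$

The initial state $\psi$ is a pure product state. A record $\omega=(t_1,\mu_1;\dots;t_k,\mu_k)$ lists the detected jumps. If $P_t(\omega)$ is its probability density and $K_\mu$ is the number of jumps of type $\mu$, the biased ensemble is

$$
P^s_t(\omega)=\frac{e^{-\sum_\mu s_\mu K_\mu}P_t(\omega)}{Z_t(s)} . \tag{2}
$$

The scaled cumulant generating function is $\theta(s)=\lim_{t\to\infty}t^{-1}\ln Z_t(s)$.

It is useful to treat biased and unbiased dynamics together. A *model* is a triple $(H,J,E)$, where $H$ and $E$ are Hermitian and $J=\{J_\mu\}$ is a family of jump operators. Its no-jump generator is

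$$
Q=-iH-\tfrac12\sum_\mu J_\mu^\dagger J_\mu+\tfrac12E . \tag{3}
$$

Let $U(t,t')$ be the propagator generated by $Q$, and set $M_\omega=U(t,t_k)J_{\mu_k}\cdots J_{\mu_1}U(t_1,0)$. The *record law* of the model is the normalized density proportional to $\|M_\omega\psi\|^2$.

We call $S=(H,J)$ the *Lindblad part* and $E$ the *defect*. The model is trace preserving exactly when $E=0$. The ensemble (2) is the record law of the model with the original $H$ and

$$
J_\mu=e^{-s_\mu/2}L_\mu,\qquad E=\sum_\mu(e^{-s_\mu}-1)L_\mu^\dagger L_\mu . \tag{4}
$$

For invertible $G(t)$ and real $c(t)$, the gauge transformation [2,5]

$$
J_\mu\to GJ_\mu G^{-1},\qquad Q\to GQG^{-1}+\dot GG^{-1}-c/2 \tag{5}
$$

sends $M_\omega$ to $e^{-\int c/2}\,G(t)M_\omega G(0)^{-1}$. A Doob transform is a gauge transformation that removes the defect.

To measure locality, we equip each operator with a decomposition $O=\sum_XO_X$, where $O_X$ acts within the nonempty set $X$, called its label. We define

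$$
\|O\|_{\kappa,m}=\max_x\sum_{X\ni x}\zeta_{\kappa,m}(X)\|O_X\|,\qquad
\zeta_{\kappa,m}(X)=(1+\operatorname{diam}X)^q\,e^{\kappa|X|+m\operatorname{diam}X}, \tag{6}
$$

with a fixed $q\ge D$. The following conventions apply.

- Time-dependent terms are continuous, and $\|O_X\|$ includes a supremum over time.
- The terms of $H$ and $E$ are Hermitian.
- Each channel $\mu$ is attached to a site that belongs to all labels of $J_\mu$.
- In $\|J\|_{\kappa,m}$ the sum in (6) also runs over $\mu$, and $\|S\|_{\kappa,m}=\|H\|_{\kappa,m}+\|J\|_{\kappa,m}$.

For finite-range interactions of bounded strength, these norms are bounded independently of $N$.

**Definition.** *A Lindblad part $S$ is stably mixing if there are constants $\delta\in(0,1]$, $g>0$, $C_0\ge1$ and $p\ge0$ with the following property. Whenever $\|S'-S\|_{0,0}\le\delta$, the Heisenberg propagator $\Phi^*(t,u)$ of $S'$ obeys*

$$
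\inf_{z\in\mathbb C}\big\|\Phi^*(t,u)[O]-z\mathbf 1\big\|\le C_0|X|^p\,e^{-g(u-t)}\|O\| \tag{7}
$$

*for all $t\le u$ and all $O$ supported in $X$.*

In time-independent problems, only time-independent $S'$ need be tested. A Lindblad part within $\delta/2$ of $S$ is again stably mixing. We build stability into the definition because rapid mixing alone does not imply it [15].

***Example: dissipative Ising model.*** The qubit system of Ref. [2], placed on a lattice with coordination number $z$, has

$$
H=\Omega\sum_j\sigma^x_j+V\sum_{\langle jk\rangle}\sigma^z_j\sigma^z_k,\qquad L_j=\sqrt\gamma\,\sigma_j^- . \tag{8}
$$

We bias the total photon number with a field $s$. Let $n_j=\sigma_j^+\sigma_j^-$. The on-site gauge $G=e^{-s\sum_jn_j/2}$ turns (4) into

$$
J_j=\sqrt\gamma\,\sigma^-_j,\qquad
H=\Omega\cosh\tfrac s2\sum_j\sigma^x_j+V\sum_{\langle jk\rangle}\sigma^z_j\sigma^z_k,\qquad
E=i\xi\sum_j(\sigma_j^+-\sigma_j^-), \tag{9}
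$$

where $\xi=2\Omega\sinh(s/2)$. At $\Omega=0$ this Lindblad part is stably mixing for every $V$, as we prove in Sec. S4 of the Supplemental Material.

For weak driving, the defect is therefore small on each site even when the bias and the interaction are large. Its operator norm is still proportional to $N$, so ordinary eigenvalue perturbation theory gives no uniform control. We next remove such a defect exactly.

***Local quantum Doob transform.*** From now on $\mathcal L^*$ denotes the generator (1) built from the Lindblad part of the model under consideration. Take $G=e^A$ and put $B=A+A^\dagger$. The transformed defect is (Sec. S3)

$$
E'=\big(E+\dot B+\mathcal L^*[B]-c\big)+\tfrac12[A-A^\dagger,E]+\mathcal R, \tag{10}
$$

where $\mathcal R$ is at least quadratic in $A$ and $\dot A$. The first bracket can be cancelled by integrating the Heisenberg evolution of $E$, and what remains is of second order.

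The difficulty is that mixing gives $B$ tails that decay with the *diameter* of their support. Conjugation by the non-unitary $e^A$ can amplify a term exponentially in the *volume* of its support. We therefore cut off $B$ at a finite range and leave the error to later steps. The range grows geometrically with the number of steps, while the defect decays doubly exponentially.

**Theorem 1.** *Let $(H,J,E)$ be a time-independent model with record law $P^s_t$ and stably mixing Lindblad part $S$. There are $\varepsilon_*,\alpha>0$, depending only on $b$, $D$, $q$, a bound on $\|S\|_{1,1}$ and the constants in the Definition, with the following property. If $\|E\|_{1,1}\le\varepsilon\le\varepsilon_*$, then a time-independent gauge transformation $(G,c)$ with $G\psi\propto\psi$ maps the model to a Lindbladian*

$$
\tilde H=H+\sum_Xh_X,\qquad \tilde L_\mu=J_\mu+\sum_Xl_{\mu,X},
$$

*for which the following hold.*

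*(i) The corrections are quasi-local:*

$$
\max_x\sum_{X\ni x}e^{(\operatorname{diam}X)^\alpha}\Big(\|h_X\|+\sum_\mu\|l_{\mu,X}\|\Big)\le\sqrt\varepsilon . \tag{11}
$$

*(ii) For every $t$ and $\omega$, its record law satisfies*

$$
e^{-N\sqrt\varepsilon}P_t^s(\omega)\le\tilde P_t(\omega)\le e^{N\sqrt\varepsilon}P_t^s(\omega). \tag{12}
$$

*(iii) The number $c$ is a simple eigenvalue of the tilted generator $\rho\mapsto Q\rho+\rho Q^\dagger+\sum_\mu J_\mu\rho J_\mu^\dagger$. Every other eigenvalue has real part at most $c-g$.*

*Proof.* Let $v$ be the Lieb–Robinson constant of Sec. S2, and put $\beta=g/[2(g+v)]$. Define

$$
\varepsilon_n=\varepsilon^{(3/2)^n},\quad m_n=\Big(\frac\beta{48}\Big)^n,\quad R_n=\frac{2\ln(1/\varepsilon_n)}{\beta m_n},\quad \kappa_0=1,\quad\kappa_{n+1}=\frac1{2b(4R_n)^D}. \tag{13}
$$

Write $\|\cdot\|_{(n)}=\|\cdot\|_{\kappa_n,m_n}$. These norms decrease with $n$. The following lemma is proved in Sec. S3.

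**Lemma.** *If $\varepsilon_*$ is small enough, the following holds for every $n$. Suppose that a model $(S_n,E_n)$ satisfies $\|S_n-S\|_{(n)}\le\delta$ and $\|E_n\|_{(n)}\le\varepsilon_n$. Then there is a gauge transformation $(e^{A_n},c_n)$, with $A_n\psi\propto\psi$, whose image $(S_{n+1},E_{n+1})$ satisfies $\|E_{n+1}\|_{(n+1)}\le\varepsilon_{n+1}$ and*

$$
\|S_{n+1}-S_n\|_{(n+1)},\quad\|A_n\|_{(n+1)},\quad\|\dot A_n\|_{(n+1)},\quad|c_n|/N\ \le\ \varepsilon_n^{3/4}. \tag{14}
$$

*In the time-independent case, $A_n$ and $c_n$ are constant. In the time-dependent case on $[0,t_f]$, one has $A_n(t_f)=0$.*

For small $\varepsilon$ we have $\sum_n\varepsilon_n^{3/4}\le\min(\delta,\sqrt\varepsilon/4)$. The Lemma can therefore be iterated indefinitely from $(S_0,E_0)=(S,E)$. The operator norm of $A_n$ is at most $N\varepsilon_n^{3/4}$, so $G=\lim_ne^{A_n}\cdots e^{A_0}$ and $c=\sum_nc_n$ exist. They satisfy $\|G^{\pm1}\|\le e^{N\sqrt\varepsilon/4}$ and $G\psi\propto\psi$, and the limiting defect vanishes.

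For (i), take $\alpha=\ln(3/2)/\ln(72/\beta)$. For all $r\ge0$,

$$
r^\alpha\le m_{n+1}r+m_{n+1}^{-\alpha/(1-\alpha)}=m_{n+1}r+(3/2)^{n+1}.
$$

By (14), the left side of (11) is at most $\sum_n(e^{3/2}\varepsilon^{3/4})^{(3/2)^n}$. This is below $\sqrt\varepsilon$ when $\varepsilon$ is small.

For (ii), $G\psi\propto\psi$ gives $\tilde P_t(\omega)\propto\|GM_\omega\psi\|^2$. The latter equals $\|M_\omega\psi\|^2$ up to a factor between $e^{-N\sqrt\varepsilon/2}$ and $e^{N\sqrt\varepsilon/2}$. Normalizing both densities gives (12).

For (iii), the limiting Lindbladian lies within $\delta$ of $S$. Equation (7) with $X=\Lambda$ shows that its semigroup decays at rate $g$ on operators modulo the identity. Its eigenvalue $0$ is thus simple, and all others have real part at most $-g$. The tilted generator minus $c$ is similar to this Lindbladian. $\square$

By (4), Theorem 1 applies to every stably mixing finite-range Lindbladian once $\max_\mu|s_\mu|$ is below a threshold independent of $N$. The bias may vary from site to site. Equation (12) gives

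$$
\big|\ln\tilde Z_t(s')-\ln Z_t(s+s')+\ln Z_t(s)\big|\le N\sqrt\varepsilon
$$

at all times. As $t\to\infty$ this yields the relation $\tilde\theta(s')=\theta(s+s')-\theta(s)$ of Ref. [2]. Part (iii) shows in addition that the tilted generator keeps a gap that is uniform in $N$.

A vanishing defect means that $\ell=G^\dagger G$ is the dominant left eigenmatrix. Our generator is therefore unitarily equivalent to that of Ref. [2], which uses $G=\ell^{1/2}$. The iteration selects a unitary frame in which locality can be proved.

***Engineering the biased dynamics.*** Equation (11) has a direct operational consequence. Delete all $h_X$ and $l_{\mu,X}$ with $\operatorname{diam}X>r$. This changes the Hamiltonian and jump operators by a total operator norm of at most $Ne^{-r^\alpha}$, and the result is still a Lindbladian.

The joint evolutions of system and record are contractions in trace norm. By Duhamel's formula, the two record laws therefore differ in total variation by at most $CNt\,e^{-r^\alpha}$, with $C$ independent of $N$ and $t$. An accuracy $\eta$ for the entire record is reached with interaction range

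$$
r=\big[\ln(CNt/\eta)\big]^{1/\alpha}. \tag{15}
$$

The small probability of the original fluctuation does not enter this estimate.

For the Ising model (9), the leading correction can be found by hand. Let $\hat k_j$ count the excited neighbours of site $j$. At $\Omega=0$, the equation $\mathcal L^*[\sigma_j^+f_{\hat k_j}]=-\sigma_j^+$ is solved by the recursion

$$
f_k=\frac{1+\gamma kf_{k-1}}{\gamma(k+\frac12)-2iV(2k-z)},\qquad k=0,\dots,z.
$$

By (10), the choice $A=-i\xi\sum_j\sigma_j^-\bar f_{\hat k_j}$ leaves a defect of order $\Omega^2$ per site. It preserves the state with no excitations. The jump operators become

$$
J'_l=\sqrt\gamma\,\sigma_l^-\Big[1+i\xi\sum_{j\sim l}\sigma_j^-\big(\bar f_{\hat k_{jl}+1}-\bar f_{\hat k_{jl}}\big)\Big]+O(\Omega^2), \tag{16}
$$

where $\hat k_{jl}$ counts the excited neighbours of $j$ other than $l$. An emission at site $l$ may now de-excite a neighbour as well, with an amplitude set by the surroundings of that neighbour. This term vanishes at $V=0$, where $f_k=2/\gamma$ for all $k$.

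***Time-dependent local Doob transform.*** The factor in (12) is a boundary effect at the final time. A time-dependent gauge removes it. In the finite-time transform of Ref. [2], the initial state is also acted on by a many-body operator, so that operator must be realized too. Our choice of frame avoids this step.

**Theorem 2.** *Let $(H,J,E)$ be a possibly time-dependent model on $[0,t_f]$ whose Lindblad part is stably mixing under time-dependent perturbations. With $\varepsilon_*$ and $\alpha$ as in Theorem 1, suppose $\|E\|_{1,1}\le\varepsilon\le\varepsilon_*$. Then there is a time-dependent Lindbladian satisfying (11) which, started from the same product state $\psi$, has*

$$
\tilde P_{t_f}(\omega)=P^s_{t_f}(\omega)\quad\text{for every record }\omega. \tag{17}
$$

*For each record, its conditional state at time $t_f$ equals that of the given model.*

*Proof.* Iterate the time-dependent version of the Lemma. By (14), the products $e^{A_n}\cdots e^{A_0}$ and their time derivatives converge uniformly. The limit $G(t)$ removes the defect, and (11) follows as before. Moreover $G(t_f)=\mathbf 1$ and $G(0)\psi\propto\psi$. Hence $\tilde M_\omega\psi$ equals $M_\omega\psi$ times a nonzero number that does not depend on $\omega$. Both claims follow. $\square$

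The truncation estimate (15) applies here too, and now bounds the distance from the biased ensemble itself.

***Examples and limits of the finite-time transform.*** The hypothesis can be verified in three regimes.

**Corollary.** *In each case below, $P^s_{t_f}$ is generated exactly, from a product state, by a finite-range Lindbladian plus corrections obeying (11). All constants are independent of $N$. In cases (b) and (c) they are also independent of $t_f$.*

*(a) Any finite-range Lindbladian of bounded strength, for fixed $t_f$ and sufficiently small $\max_\mu|s_\mu|$.*

*(b) Identical irreducible emitters with on-site jumps, under any site-independent bias, coupled by a sufficiently weak finite-range Hamiltonian. The coupling threshold depends on the bias.*

*(c) The Ising model (8), for any $V$ and $s$, when $|\Omega|\le\Omega_*(V,\gamma,s)$.*

An emitter is irreducible if its no-jump generator and jump operators have no common nontrivial invariant subspace. Case (b) includes the model (8) at any $\Omega\ne0$ and small $V$.

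*Proof.* In case (a), contractivity gives (7) with $g=1$, $p=0$ and $C_0=e^{t_f}$. In cases (b) and (c), first set the coupling or the drive, respectively, to zero. Section S4 gives an on-site gauge that equals $\mathbf 1$ at $t_f$, removes the defect and produces a stably mixing Lindbladian. Its single-site factors, their inverses and their derivatives are bounded uniformly in $t_f$.

Apply this gauge to the full model. The omitted term changes the Lindblad part and the defect by finite-range terms proportional to its strength. The initial state is mapped to another product state. Theorem 2 now applies. $\square$

Some restriction on the bias is unavoidable, whatever the gauge.

**Proposition.** *There are a stably mixing nearest-neighbour Lindbladian on the periodic square lattice, a product initial state, a finite bias $s$ and a time $t_f$ with the following property. No family of Lindbladians with uniformly bounded stretched-exponential tails, with its channels attached to the original sites and started from a product state, generates $P^s_{t_f}$ for all $N$.*

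The proof is in Sec. S5. The bias produces long-range order in the record within a fixed time, which quasi-local dynamics cannot do.

***Conclusions.*** Stable relaxation of an open lattice system implies that its weakly biased trajectory ensembles can be generated by quasi-local dynamics, with no loss as the system or the observation time grows. For weakly coupled emitters and for the weakly driven Ising model, the same holds at any fixed bias. We have not optimized the threshold $\varepsilon_*$ or the exponent $\alpha$. It remains open whether the tails can be made exponential, and whether locality persists all the way to the first dynamical phase transition.

### References

[1] J. P. Garrahan and I. Lesanovsky, Phys. Rev. Lett. **104**, 160601 (2010).

[2] F. Carollo, J. P. Garrahan, I. Lesanovsky and C. Pérez-Espigares, Phys. Rev. A **98**, 010103(R) (2018); arXiv:1711.10951.

[3] R. L. Jack and P. Sollich, Prog. Theor. Phys. Suppl. **184**, 304 (2010).

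[4] R. Chetrite and H. Touchette, Ann. Henri Poincaré **16**, 2005 (2015).

[5] J. P. Garrahan, J. Stat. Mech. (2016) 073208.

[6] F. Carollo, J. P. Garrahan and R. L. Jack, J. Stat. Phys. **184**, 13 (2021).

[7] J. Li, *Optimal controlled quantum instrument for monitored many-body dynamics*, arXiv:2611.33472.

[8] D. Cilluffo *et al.*, Quantum Sci. Technol. **6**, 045011 (2021).

[9] M. Cech, I. Lesanovsky and F. Carollo, Phys. Rev. Lett. **131**, 120401 (2023).

[10] J. Li, B. Bertini, J. P. Garrahan and R. L. Jack, *Exact large deviations and emergent long-range correlations in sequential quantum East circuits*, arXiv:2509.07182.

[11] R. L. Jack and P. Sollich, Eur. Phys. J. Spec. Top. **224**, 2351 (2015).

[12] S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).

[13] W. De Roeck and M. Schütz, Lett. Math. Phys. **107**, 505 (2017); arXiv:1512.07612.

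[14] T. S. Cubitt, A. Lucia, S. Michalakis and D. Pérez-García, Commun. Math. Phys. **337**, 1275 (2015).

[15] J. A. Montañà-López, B. Roos, S. Stengele, Á. Capel and R. Trivedi, *Is rapid mixing stable?*, arXiv:2609.36016.

[16] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[17] D. Poulin, Phys. Rev. Lett. **104**, 190401 (2010).

[18] A. W. Majewski and B. Zegarliński, Math. Phys. Electron. J. **1**, paper 2 (1995).

[19] D. E. Evans and R. Høegh-Krohn, J. London Math. Soc. **17**, 345 (1978); V. Jakšić, C.-A. Pillet and M. Westrich, J. Stat. Phys. **154**, 153 (2014).

[20] G. R. Grimmett, T. J. Osborne and P. F. Scudo, J. Stat. Phys. **131**, 305 (2008); J. E. Björnberg, *Graphical representations of Ising and Potts models*, arXiv:1011.2683.

---

## Supplemental Material

### S1. Estimates for the local norms

Products and commutators of terms are labelled by the union of their labels. Commutators of terms with disjoint labels vanish and are omitted. The weights satisfy $\zeta(X\cup Y)\le\zeta(X)\zeta(Y)$ whenever $X\cap Y\neq\emptyset$.

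*Products.* All labels of a channel share a site. For two jump families $J$ and $J'$ it follows that

$$
\Big\|\sum_\mu J_\mu^\dagger J'_\mu\Big\|_{\kappa,m}\le2\|J\|_{\kappa,m}\|J'\|_{\kappa,m}. \tag{S1}
$$

*Commutators.* We use a standard estimate of the type in Ref. [16]. Let $O$ be an operator or a jump family, and let $\kappa_1<\kappa_2$. In the norm of $\sum_{X\cap Y\ne\emptyset}[A_X,O_Y]$, the site $x$ belongs to $X$ or to $Y$. Summing over the other label costs a factor $|X|$ or $|Y|$, respectively. Since $|X|e^{\kappa_1|X|}\le e^{\kappa_2|X|}/[e(\kappa_2-\kappa_1)]$,

$$
\|[A,O]\|_{\kappa_1,m}\le\frac{4\|A\|_{\kappa_2,m}\|O\|_{\kappa_2,m}}{e(\kappa_2-\kappa_1)} .
$$

Apply this $k$ times with decrements $\kappa/k$, and use $(k/e)^k\le k!$. This gives

$$
\|\mathrm{ad}_A^kO\|_{\kappa,m}\le k!\,\big(4\|A\|_{2\kappa,m}/\kappa\big)^k\|O\|_{2\kappa,m}. \tag{S2}
$$

*Enlarged labels.* Suppose that each term $E_X$ gives rise to terms $O_{X,Z}$ with labels $Z\supseteq X$, and that

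$$
\sum_Z(1+\operatorname{diam}Z)^{D+2}\zeta_{\kappa,m}(Z)\|O_{X,Z}\|\le\eta\|E_X\| .
$$

Then, with $C$ depending only on $b$ and $D$,

$$
\Big\|\sum_{X,Z}O_{X,Z}\Big\|_{\kappa,m}\le C\eta\|E\|_{0,0}. \tag{S3}
$$

Indeed, if $x\in Z$ and $\lceil\operatorname{diam}Z\rceil=k$, then $X$ lies in the ball of radius $k$ around $x$. The sum of $\|E_X\|$ over such $X$ is at most $b(1+k)^D\|E\|_{0,0}$. The remaining sum over $k$ is bounded by a multiple of $\sum_k(1+k)^{-2}$.

### S2. Spreading and relaxation of local operators

Let $\mathcal P_X$ be the normalized partial trace over $\Lambda\setminus X$, tensored with the identity. These maps are commuting contractions. Define the oscillation at site $j$ by $o_j(O)=\|O-\mathcal P_{\Lambda\setminus\{j\}}O\|$. A telescoping sum gives

$$
\|O-\mathcal P_{\Lambda\setminus Y}O\|\le\sum_{j\in Y}o_j(O). \tag{S4}
$$

Write $\mathcal L^*=\sum_Y\mathcal W_Y$. Here $\mathcal W_Y$ consists of $i[H_Y,\cdot\,]$ and all the maps

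$$
\tfrac12\big(J_{\mu,Y_1}^\dagger[\,\cdot\,,J_{\mu,Y_2}]+[J^\dagger_{\mu,Y_1},\cdot\,]J_{\mu,Y_2}\big),\qquad Y_1\cup Y_2=Y.
$$

Let $w_Y$ be the sum of their norm bounds $2\|H_Y\|$ and $2\|J_{\mu,Y_1}\|\|J_{\mu,Y_2}\|$. The map $\mathcal W_Y$ annihilates operators supported outside $Y$. Hence

$$
\|\mathcal W_YO\|\le w_Y\sum_{j\in Y}o_j(O),\qquad
\max_x\sum_{Y\ni x}\zeta_{\kappa,m}(Y)w_Y\le2\|H\|_{\kappa,m}+4\|J\|_{\kappa,m}^2 . \tag{S5}
$$

We need a Lieb–Robinson bound [17] for jump operators that are sums of local terms. We derive it with oscillation seminorms, in the manner of Ref. [18].

Deleting from $H$ and $J$ all terms whose label contains $j$ leaves the Lindbladian $\sum_{Y\not\ni j}\mathcal W_Y$. Its propagator is a contraction that commutes with $\mathcal P_{\Lambda\setminus\{j\}}$. For $O(t)=\Phi^*(t,u)[O]$, Duhamel's formula therefore gives

$$
o_j(O(t))\le o_j(O)+2\int_t^udt'\sum_{Y\ni j}w_Y\sum_{i\in Y}o_i(O(t')).
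$$

Multiply by $e^{m\,d(j,X)}$, for any set $X$, and apply Grönwall's inequality. This yields

$$
\max_je^{m\,d(j,X)}o_j(O(t))\le e^{v(u-t)}\max_je^{m\,d(j,X)}o_j(O) \tag{S6}
$$

for any $v\ge2\max_x\sum_{Y\ni x}|Y|e^{m\operatorname{diam}Y}w_Y$.

The Lindblad parts in the Lemma satisfy $\|S_n\|_{(n)}\le\bar S:=\|S\|_{1,1}+1$. Also $|Y|\le b(1+\operatorname{diam}Y)^q$. Thus (S6) holds at $m=m_n$ with

$$
v=2b(2\bar S+4\bar S^2),
$$

which does not depend on $n$.

If $O$ is supported in $X$, Eqs. (7) and (S6) bound $o_j(O(t))/(2\|O\|)$ by $C_0|X|^pe^{-g(u-t)}$ and by $e^{v(u-t)-m\,d(j,X)}$, respectively. Take their geometric mean with weights $1-\beta$ and $\beta$. Since $\beta=g/[2(g+v)]$,

$$
o_j(O(t))\le2C_0|X|^p\,e^{-g(u-t)/2}\,e^{-\beta m\,d(j,X)}\|O\|. \tag{S7}
$$

### S3. Proof of the Lemma

We drop the index $n$ from the model and from $\varepsilon_n$, $m_n$ and $R_n$. Primes denote the next step. We write $x\lesssim y$ if $x\le CR^ay$, where $C$ and $a$ depend only on the constants listed in Theorem 1.

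For small $\varepsilon_*$, the definitions (13) give $2\kappa'\le\kappa$, $1/m\lesssim1$ and $1/\kappa'\lesssim1$. They also give

$$
e^{-\beta mR/2}=\varepsilon,\qquad e^{3m'R}=\varepsilon^{-1/8}. \tag{S8}
$$

**Step 1: the transformed defect.** Under $G=e^A$,

$$
J'_\mu=J_\mu+[A,J_\mu]+r_\mu,\qquad Q'=Q+[A,Q]+\dot A+r_Q-c/2,
$$

where

$$
r_\mu=\sum_{k\ge2}\frac{\mathrm{ad}_A^kJ_\mu}{k!},\qquad
r_Q=\sum_{k\ge2}\frac{\mathrm{ad}_A^kQ}{k!}+\sum_{k\ge1}\frac{\mathrm{ad}_A^k\dot A}{(k+1)!}.
$$

Insert these expressions into $E'=Q'+Q'^\dagger+\sum_\mu J_\mu'^\dagger J'_\mu$. With $B=A+A^\dagger$, the terms linear in $A$ and $\dot A$ are

$$
\dot B+BQ+Q^\dagger B+\sum_\mu J_\mu^\dagger BJ_\mu-EA-A^\dagger E
=\dot B+\mathcal L^*[B]+\tfrac12[A-A^\dagger,E].
$$

This proves (10), with

$$
\mathcal R=r_Q+r_Q^\dagger+\sum_\mu\Big(J_\mu^\dagger r_\mu+r_\mu^\dagger J_\mu+(J'_\mu-J_\mu)^\dagger(J'_\mu-J_\mu)\Big). \tag{S9}
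$$

**Step 2: the linear equation.** For each $X$ with $\operatorname{diam}X\le R$, define the Hermitian operator

$$
F_X(t)=\int_t^{t_f}du\,(\mathrm{id}-\mathcal P_\emptyset)\,\Phi^*(t,u)[E_X(u)].
$$

In the time-independent case we take $t_f=\infty$. The integral then converges by (7), and $F_X$ is constant. In both cases, since $\mathcal L^*[\mathbf 1]=0$,

$$
\dot F_X+\mathcal L^*[F_X]+E_X=c_X\mathbf 1,\qquad c_X\mathbf 1=\mathcal P_\emptyset\big(E_X+\mathcal L^*[F_X]\big). \tag{S10}
$$

We have $|X|\lesssim1$ and $\sum_je^{-\beta m\,d(j,X)/2}\lesssim1$. Integrating (S7) therefore gives

$$
\sum_je^{\beta m\,d(j,X)/2}\sup_to_j(F_X(t))\lesssim\|E_X\|. \tag{S11}
$$

By (S4), (S5) and (S10), the quantities $\|F_X\|$, $\|\mathcal L^*[F_X]\|$, $\|\dot F_X\|$ and $|c_X|$ are all $\lesssim\|E_X\|$.

**Step 3: the gauge.** Let $X_R$ be the set of sites within distance $R$ of $X$. Let $\Pi_X$ be the projector onto the restriction of $\psi$ to $X_R$. Define

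$$
B_X=\mathcal P_{X_R}F_X,\qquad A_X=\tfrac12B_X+\tfrac12[\Pi_X,B_X],
$$

both with label $X_R$. Set $A=\sum_XA_X$ and $c=\sum_Xc_X$, where the sums run over $\operatorname{diam}X\le R$.

Then $A_X+A_X^\dagger=B_X$. Because $\psi$ is a product state, $A_X\psi=\frac12\langle\psi|B_X|\psi\rangle\psi$. In the finite-time case, $A(t_f)=0$. We also have $\|A_X\|\le\|F_X\|$ and $\|\dot A_X\|\le\|\dot F_X\|$.

The label satisfies $\operatorname{diam}X_R\le3R$ and $2\kappa'|X_R|\le1$. By (S8), $\zeta_{2\kappa',m'}(X_R)\lesssim\varepsilon^{-1/8}$. Equation (S3) now gives

$$
\|A\|_{2\kappa',m'},\ \|\dot A\|_{2\kappa',m'}\lesssim\varepsilon^{7/8},\qquad |c|\lesssim N\varepsilon. \tag{S12}
$$

**Step 4: the cutoff error.** By (S10), the first bracket in (10) equals

$$
\sum_{\operatorname{diam}X>R}E_X+\sum_{\operatorname{diam}X\le R}\Delta_X,\qquad
\Delta_X=(\mathcal L^*\mathcal P_{X_R}-\mathcal P_{X_R}\mathcal L^*)F_X .
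$$

The first sum has $(\kappa',m')$-norm at most $e^{-mR/2}\varepsilon\le\varepsilon^2$.

In $\Delta_X$, the maps $\mathcal W_Y$ with $Y\subseteq X_R$ cancel, because they commute with $\mathcal P_{X_R}$. Each remaining $Y$ contributes two terms. The term $\mathcal P_{X_R}\mathcal W_YF_X$ has label $X_R$. The term $\mathcal W_Y\mathcal P_{X_R}F_X$ vanishes unless $Y$ meets $X_R$, and then has label $X_R\cup Y$. Each has norm at most $w_Y\sum_{j\in Y}o_j(F_X)$.

Put $\hat\zeta(Z)=(1+\operatorname{diam}Z)^{D+2}\zeta_{\kappa',m'}(Z)$. If $j\in Y$ and $Y\not\subseteq X_R$, then $d(j,X)+\operatorname{diam}Y>R$. The $\hat\zeta$-weighted sum of the norms of the terms of $\Delta_X$ is therefore at most

$$
2\hat\zeta(X_R)\,e^{-\beta mR/2}\sum_je^{\beta m\,d(j,X)/2}\sup_to_j(F_X(t))\sum_{Y\ni j}\hat\zeta(Y)\,e^{\beta m\operatorname{diam}Y/2}\,w_Y .
$$

The last sum is $\lesssim1$ by (S5). Indeed $m'+\beta m/2\le m/2$, and the spare factor $e^{-m\operatorname{diam}Y/2}$ absorbs $(1+\operatorname{diam}Y)^{D+2}$ at the cost of a power of $1/m$.

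By (S8) and (S11), the whole expression is $\lesssim\varepsilon^{7/8}\|E_X\|$. Equation (S3) gives $\|\sum_X\Delta_X\|_{\kappa',m'}\lesssim\varepsilon^{15/8}$.

**Step 5: the nonlinear terms.** Restoring the index,

$$
R_n=\frac2\beta\ln(1/\varepsilon_0)\Big(\frac{72}\beta\Big)^n,\qquad \ln(1/\varepsilon_n)=\Big(\frac32\Big)^n\ln(1/\varepsilon_0).
$$

For any fixed $C$ and $a$, a sufficiently small $\varepsilon_*$ therefore ensures

$$
CR_n^a\le\varepsilon_n^{-1/8}\quad\text{for all }n\ge0. \tag{S13}
$$

In particular, the ratio $4\|A\|_{2\kappa',m'}/\kappa'\lesssim\varepsilon^{7/8}$ is at most $1/2$. The series of Step 1 then converge geometrically, by (S2).

By (3) and (S1), the norms $\|Q\|_{2\kappa',m'}$ and $\|J\|_{2\kappa',m'}$ are bounded by constants. Equations (S1), (S2) and (S12) give, in the $(\kappa',m')$-norm,

$$
\|J'-J\|,\ \|Q'-Q+c/2\|\lesssim\varepsilon^{7/8},\qquad
\|[A-A^\dagger,E]\|\lesssim\varepsilon^{15/8},\qquad
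\|\mathcal R\|\lesssim\varepsilon^{7/4}.
$$

Since $H=\frac i2(Q-Q^\dagger)$, the scalar $c$ drops out of $H'-H$. Hence $\|S'-S\|_{\kappa',m'}\lesssim\varepsilon^{7/8}$.

Together with Step 4, we obtain $\|E'\|_{\kappa',m'}\lesssim\varepsilon^{7/4}$. Replacing each term of $E'$ by its Hermitian part leaves $E'$ unchanged and does not increase its norm. Finally, (S13) turns these estimates into $\|E'\|_{\kappa',m'}\le\varepsilon^{13/8}\le\varepsilon^{3/2}$ and the bounds (14). $\square$

### S4. Stable mixing in the examples

Take $q=D$, and let $S$ have on-site jump operators. Consider $S'=S+\delta S$ with $\|\delta S\|_{0,0}\le\delta$. Additional channels are allowed, by padding $S$ with zero jump operators.

Let $O$ evolve under $S'$ in the backward time $\tau=u-t$. For each site $j$, define $S^{(j)}$ by deleting from $S'$ the terms of $\delta S$ whose label contains $j$. Then $S^{(j)}$ acts on site $j$ only through the terms of $S$.

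By (S5), the generators of $S'$ and $S^{(j)}$, applied to $O$, differ in norm by at most

$$
\varrho_j=\sum_{Y\ni j}w'_Y\sum_{i\in Y}o_i(O).
$$

Here $w'_Y$ collects the contributions to $w_Y$ that involve a term of $\delta S$. Since $\max_x\sum_{Y\ni x}|Y|w'_Y\le C\delta$,

$$
\sum_j\varrho_j\le C\delta\sum_jo_j(O). \tag{S14}
$$

By (S4), it suffices to prove that $\sum_jo_j(O)$ decays exponentially. This gives (7) with $p=1$.

*Independent emitters.* Let $\mathcal T$ be the tilted Heisenberg generator of one emitter. Tilting preserves irreducibility. The Perron–Frobenius theorem for irreducible completely positive semigroups [19] gives a real $\theta_1$, a rate $g_0>0$ and positive definite matrices $\ell_\infty$, $r_\infty$ such that

$$
e^{\tau(\mathcal T-\theta_1)}[Y]=\operatorname{Tr}(r_\infty Y)\,\ell_\infty+O(e^{-g_0\tau})\|Y\|. \tag{S15}
$$

Set $\ell(t)=e^{(t_f-t)(\mathcal T-\theta_1)}[\mathbf 1]$. It is positive definite, because its no-jump contribution is. By (S15), $\ell$, $\ell^{-1}$ and $\dot\ell$ are bounded uniformly in $t$ and $t_f$. The single-site gauge $(\ell(t)^{1/2},\theta_1)$ of Ref. [2] gives the unital propagator

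$$
\Phi_j^*(t,u)[O]=\ell(t)^{-1/2}\,e^{(u-t)(\mathcal T-\theta_1)}\big[\ell(u)^{1/2}O\,\ell(u)^{1/2}\big]\,\ell(t)^{-1/2}.
$$

Subtract from $O$ the multiple of the identity that makes the leading term of (S15) vanish. This shows that

$$
\|(\mathrm{id}-\mathcal P_{\Lambda\setminus\{j\}})\Phi_j^*(t,u)\|\le C_1e^{-g_0(u-t)}.
$$

The bound extends to operators on the whole lattice after multiplying $C_1$ by a factor that depends only on the site dimension.

The propagator of $S^{(j)}$ is the tensor product of $\Phi_j^*$ with a unital completely positive map on the other sites. Duhamel's formula gives

$$
o_j(\tau)\le C_1e^{-g_0\tau}o_j(0)+C_1\int_0^\tau e^{-g_0(\tau-\tau')}\varrho_j(\tau')\,d\tau' .
$$

Sum over $j$, and use (S14) and Grönwall's inequality. Then $\sum_jo_j$ decays at the rate $g_0-C_1C\delta$, which is positive for small $\delta$.

*The Ising model at $\Omega=0$.* Use the gauge $G(t)=\prod_j\lambda(t)^{n_j/2}$, where

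$$
\lambda(t)=e^{-s}+(1-e^{-s})e^{-\gamma(t_f-t)}.
$$

It commutes with $H$. Because $\dot\lambda=\gamma(\lambda-e^{-s})$, it removes the defect. The decay rate becomes

$$
\gamma(t)=\gamma e^{-s}/\lambda(t)\ \ge\ g_0:=\gamma\min(1,e^{-s}).
$$

The argument below uses only upper and lower bounds on the rate, so it also covers (9) at $\Omega=0$.

Write $O$ in blocks $O_{00},O_{01},O_{10},O_{11}$ with respect to the occupation of site $j$. Define

$$
a_j=\|[n_j,O]\|,\qquad b_j=\|O_{11}-O_{00}\|.
$$

Then $o_j\le a_j+b_j$. The Ising Hamiltonian acts on site $j$ through $n_j\phi_j$, where $\phi_j=2V\sum_{k\sim j}\sigma_k^z$.

Under $S^{(j)}$, the off-diagonal part of $O$, whose norm is $a_j$, evolves by a contraction with additional damping at rate $\gamma(t)/2$. The difference $\Xi=O_{11}-O_{00}$ obeys

$$
\partial_\tau\Xi=\mathcal L_{\rm rest}^*[\Xi]-\gamma(t)\,\Xi+i[\phi_j,O_{11}],
$$

where $\mathcal L^*_{\rm rest}$ is a Lindbladian on the other sites. Under $S'$, the upper right derivatives therefore satisfy

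$$
\partial_\tau a_j\le-\tfrac12g_0a_j+\varrho_j,\qquad
\partial_\tau b_j\le-g_0b_j+4|V|\sum_{k\sim j}a_k+2\varrho_j .
$$

The interaction feeds $a$ into $b$ but not $b$ into $a$, which is why $V$ can be arbitrary. Define

$$
\mathcal N=\sum_j\big[(1+16|V|z/g_0)\,a_j+b_j\big].
$$

By (S14), $\partial_\tau\mathcal N\le-(g_0/4-C'\delta)\,\mathcal N$, with $C'$ independent of $N$ and $t_f$. Initially $\mathcal N$ is at most a constant times $|X|\,\|O\|$. This proves stable mixing for small $\delta$.

### S5. Proof of the Proposition

Take qubits with $H=0$ and $\psi=|+\rangle^{\otimes N}$. The jump operators are $\sigma_j^x$ and $n_j$ on each site, and $\sqrt\nu\,(1+\sigma_j^z\sigma_k^z)/2$ on each bond. The on-site dynamics is irreducible. By Sec. S4, the full dynamics is stably mixing for small fixed $\nu>0$.

Bias only the bond jumps, with $s<0$. Let $K_j$ count the jumps in the channel $n_j$.

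*The biased record has long-range order.* Each $M_\omega$ is a permutation matrix times a diagonal matrix. The records are therefore those of classical spins $\sigma_j(t)=\pm1$ that start uniformly at random and flip independently at rate one. Summing over the bond jumps weights the spin paths by

$$
\exp\Big(\chi\sum_{\langle jk\rangle}\int_0^{t_f}\mathbf 1[\sigma_j(t)=\sigma_k(t)]\,dt\Big),\qquad\chi=\nu(e^{-s}-1).
$$

Given the paths, the $K_j$ are independent Poisson variables with means $\frac12\int(1+\sigma_j)\,dt$. By spin-flip symmetry, for $j\ne k$,

$$
\operatorname{Cov}_s(K_j,K_k)=\tfrac14\int_0^{t_f}\!\!\int_0^{t_f}\langle\sigma_j(t)\sigma_k(u)\rangle_s\,dt\,du .
$$

This path measure is the space-time Ising model with free boundary conditions in time. We use two standard facts about it [20].

1. Its two-point function is the probability that $(j,t)$ and $(k,u)$ are connected in the continuum random-cluster model. That model has cuts at rate $1$ on the time lines, bridges at rate $\chi$ between neighbouring lines, and weight $2$ per cluster.
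2. Connection probabilities in that model are at least those of independent percolation with cuts at rate $2$ and bridges at rate $\chi/2$.

In the independent model, a time line is uncut with probability $e^{-2t_f}$. A bond carries a bridge with probability $1-e^{-\chi t_f/2}$. Choose $t_f$ small and then $\chi$ large, so that both probabilities are close to one. By the Peierls bound for planar site-bond percolation, any two sites are then joined through uncut lines and bridged bonds with probability at least $1/2$. Hence

$$
\operatorname{Cov}_s(K_j,K_k)\ge t_f^2/8\quad\text{for all }j\ne k\text{ and all }N. \tag{S16}
$$

*A quasi-local Lindbladian has no such order.* Suppose that the Hamiltonian and jump operators of a possibly time-dependent Lindbladian have bounded norm, uniformly in $N$, with the weight $e^{(\operatorname{diam}X)^\alpha}$ for some $0<\alpha\le1$. Let $J_j$ be the jump operator counted by $K_j$. The mean $\mathbb E[K_jK_k]$ is the integral over $0<t<u<t_f$ of the initial expectation value of

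$$
\Phi^*(0,t)\big[J_j^\dagger\,\Phi^*(t,u)[J_k^\dagger J_k]\,J_j\big],
$$

plus the same expression with $j$ and $k$ exchanged. The single means have analogous expressions.

Apply (S6) with the metric $d^\alpha$ and $m=1/2$, and use $o_i(O_1O_2)\le2o_i(O_1)\|O_2\|+2\|O_1\|o_i(O_2)$. Every evolved operator above then satisfies $o_i\le Ce^{-d(i,\{j,k\})^\alpha/2}$, where $C$ depends on $t_f$ but not on $N$.

Now keep only the terms whose labels lie in one of the two balls of radius $d(j,k)/3$ around $j$ and $k$. For a product initial state, $K_j$ and $K_k$ are independent under this truncated dynamics. By Duhamel's formula and (S5), the truncation changes the means and $\mathbb E[K_jK_k]$ by at most

$$
C\sum_ie^{-d(i,\{j,k\})^\alpha/2}\sum_{\substack{Y\ni i\\ Y\text{ contained in neither ball}}}w_Y ,
$$

plus a constant times the norms of the discarded tails of $J_j$ and $J_k$.

Each term in the sum has $d(i,\{j,k\})+\operatorname{diam}Y>d(j,k)/3$. The total error therefore tends to zero as $d(j,k)\to\infty$, uniformly in $N$. So $\operatorname{Cov}(K_j,K_k)\to0$, which is incompatible with (S16). $\square$
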